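\documentclass[11pt]{amsart}
\usepackage{amssymb,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathsf H}
\newcommand{\wh}{\widehat}
\newcommand{\Mid}{\operatorname{mid}}

\title{Local-Local Constructions without Retracts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\section*{Introduction}

Our aim is to decide when the building blocks of the polyfold approach to symplectic field theory are sc-manifolds, that is, when they have charts onto open subsets of sc-Hilbert spaces or half-spaces and not merely onto retracts.

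There are two such blocks. One consists of maps on cylinders which degenerate to a node, the other of maps on cylinders which stretch along a periodic orbit. Fish and Hofer \cite{FH2}, building on Hofer, Wysocki and Zehnder \cite{HWZ1}, proved that both are tame M-polyfolds. They use a single periodic orbit, the exponential gluing profile, and the weight $e^{\delta_ms}$ on level $m$. For Fredholm theory the $\delta_m$ have to stay in a spectral gap, so they are bounded.

We allow any manifold of periodic orbits, any gluing profile $\varphi$, and general weights $w_m$ with $w_0=e^{\delta s}$. The results are as follows.
\begin{itemize}
\item[(1)] Gluing defines an M-polyfold if and only if $|\varphi^{(k)}|\le C\,w_{m+k}/w_m$ for all $m\geq 0$ and $k\geq1$, the weights being evaluated in the middle of the neck (Theorem \ref{A}).
\item[(2)] This M-polyfold is an sc-manifold if and only if $w_{m+1}^2$ and $w_mw_{m+2}$ are comparable for all $m$ (Theorems \ref{B} and \ref{Q}).
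\item[(3)] Both conditions hold for the exponential profile and $w_m=e^{\delta s}(1+s)^{2m}$. Hence {\bf the spaces of \cite{FH2}, with their original topology, are sc-manifolds}, with boundary in the periodic orbit case. For bounded exponential weights, on the other hand, no degenerate point has a manifold chart (Corollary \ref{C}).
\item[(4)] The weights in (3) stay in the spectral gap. The Cauchy--Riemann operator is a section of a locally trivial strong bundle, and at degenerate points it has the normal form of sc-Fredholm theory without any filling (Theorem \ref{CR}).
\end{itemize}
Like \cite{FH2}, this paper concerns only the neck. We do not assemble global spaces of stable maps, and (4) is a statement about germs. The regularizing property is not addressed.

The proof that the condition in (1) is sufficient adapts the two coretractions and the comparison of averages from \cite{FH2}, and the Fundamental Lemma from \cite{HWZ1}. The possibility of a Morse--Bott version is mentioned, but not pursued, in \cite{FH2}. That the logarithmic profile is unsuitable is pointed out in \cite{Ho}. Frauenfelder \cite{Fr} distinguished Hilbert scales by the growth of eigenvalues, and Kang \cite{Ka} determined the scales of mapping spaces on a fixed compact domain. Our manifold charts come from an sc-smooth version of the Eilenberg swindle, in the form of Pe{\l}czy\'nski's decomposition method \cite{Pe}. A topological relative is the stabilization of continuous fields of Hilbert spaces \cite{DD}. We know of no earlier manifold charts across the degenerate locus.

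Section \ref{S1} contains the abstract tools. The constructions and the basic results are described in Section \ref{S2}, and the proofs are given in Section \ref{S3}. Section \ref{S4} treats manifold targets and the Cauchy--Riemann operator.

\section{Sc-Smoothness Results}\label{S1}

We use the language of \cite{HWZ2}. An {\bf sc-manifold} is an M-polyfold having an atlas whose models are relatively open subsets of partial quadrants. We write $a\asymp b$ if $a/b$ is bounded above and below by positive constants. Constants may depend on the level and on the order of differentiation.

\subsection{Smooth Families of Operators}
Let $\Lambda$ be a finite-dimensional manifold, possibly with boundary. A family of sc-operators $A_\lambda:E\to F$, $\lambda\in\Lambda$, is called {\bf smooth} if $(\lambda,h)\mapsto A_\lambda h$ is sc-smooth. A smooth family of projections is a {\bf splicing}.

\begin{lemma}\label{crit}
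The following are equivalent.
\begin{itemize}
\item[(a)] The family $A_\lambda$ is smooth.
\item[(b)] For all $m,k\geq0$ and $h\in E_{m+k}$ the map $\lambda\mapsto A_\lambda h\in F_m$ is $C^k$.
\item[(c)] There is a subspace $D\subset E_\infty$, dense in every level, such that for $h\in D$ the map $\lambda\mapsto A_\lambda h$ is smooth into every $F_m$ and
\[
\|\partial^\alpha_\lambda A_\lambda h\|_m\le C\|h\|_{m+|\alpha|},
\]
with $C$ independent of $h$ and locally independent of $\lambda$.
\end{itemize}
\end{lemma}
\begin{proof}
An sc-smooth map is $C^k$ from level $m+k$ to level $m$ \cite[Proposition 2.3]{HWZ1}, so (a) implies (b). Assume (b). The Banach--Steinhaus theorem, applied to difference quotients, shows inductively that $\partial^\alpha A_\lambda:E_{m+|\alpha|}\to F_m$ is bounded. A second application makes the bound locally uniform. This gives (c). Conversely, (c) implies (b) by locally uniform approximation.

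Assume (b) and (c). Then $(\lambda,h)\mapsto \partial^\alpha A_\lambda h$ is jointly continuous from level $m+|\alpha|$ to level $m$. For $h,g\in E_1$ the first order remainder
\[
\big(A_{\lambda+\mu}h-A_\lambda h-\mu\cdot\partial A_\lambda h\big)+(A_{\lambda+\mu}-A_\lambda)g
\]
is $o(|\mu|)+O(|\mu|\,\|g\|_1)$ in $F_0$. Hence the map is sc$^1$. Its tangent is the family
\[
E^1\oplus E\to F^1\oplus F:\ (h,\dot h)\mapsto(A_\lambda h,\ A_\lambda\dot h+\dot\lambda\cdot\partial A_\lambda h)
\]
with parameter $(\lambda,\dot\lambda)$, which again satisfies (b). Induction gives (a).
\end{proof}

\begin{lemma}\label{inv}
Let $A_\lambda$ be a smooth family of sc-isomorphisms whose inverses are locally uniformly bounded on every level. Then $A_\lambda^{-1}$ is a smooth family.
\end{lemma}
\begin{proof}
The identity $A_\mu^{-1}h-A_\lambda^{-1}h=-A_\mu^{-1}(A_\mu-A_\lambda)A_\lambda^{-1}h$ first gives continuity in $\lambda$ on every level. For $h\in F_{m+1}$ it then gives differentiability in $E_m$, with $\partial A^{-1}h=-A^{-1}(\partial A)A^{-1}h$. Condition (b) follows from this formula by induction on $k$.
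\end{proof}

\subsection{A Triviality Theorem}
Let $\HH$ be the sc-Hilbert space of real sequences with norms $\|x\|_m^2=\sum_{\nu\ge1}\nu^m x_\nu^2$. Clearly $\R^d\oplus\HH\cong\HH$. For a flat two-torus $\mathbb T$, Fourier series show that the scale $(H^{j+m}(\mathbb T,\R^n))_{m\ge0}$ is sc-isomorphic to $\HH$. This is a special case of \cite[Theorem A]{Ka}.

Given a finite or infinite sequence $\mu_i\geq1$, let $\HH[\mu_i]$ be the space of sequences $(x_i)$ in $\HH$, with norms $\big(\sum_i\mu_i^{2m}\|x_i\|_m^2\big)^{1/2}$.

\begin{lemma}\label{sum}
If $\sum_i\mu_i^{-2}<\infty$, then $\HH[\mu_i]\cong\HH$.
\end{lemma}
\begin{proof}
The basis vector with index $(i,\nu)$ has squared norm $(\mu_i^2\nu)^m$ on level $m$. The number of indices with $\mu_i^2\nu\le x$ lies between $\lfloor x/\min\mu_i^2\rfloor$ and $x\sum_i\mu_i^{-2}$. So if the numbers $\mu_i^2\nu$ are listed in increasing order, the $j$-th one is comparable to $j$. This relabelling is the desired sc-isomorphism.
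\end{proof}

We call $E$ a {\bf summand} of $\HH$ if there are sc-operators $I:E\to\HH$ and $I':\HH\to E$ with $I'I=1$.

\begin{theorem}\label{triv}
Let $\pi_\lambda$ be a splicing on a summand $E$ of $\HH$. Assume that there are sc-operators $\iota:\HH\to E$ and $\varrho:E\to\HH$ with $\varrho\iota=1$ and $\pi_\lambda\iota=\iota$ for all $\lambda$. Then there are smooth families $U_\lambda:E\to\HH$ and $U'_\lambda:\HH\to E$ with
\[
U_\lambda U'_\lambda=1,\qquad U'_\lambda U_\lambda=\pi_\lambda .
\]
In particular, the retract $\{(\lambda,h)\mid\pi_\lambda h=h\}$ is sc-diffeomorphic to $\Lambda\times\HH$ by a fiberwise linear map.
\end{theorem}
\begin{proof}
We suppress $\lambda$. The operator $\pi'=\pi-\iota\varrho\pi$ is a projection with $\pi\pi'=\pi'$, $\pi'\iota=0$ and $\varrho\pi'=0$. Hence $P=I\pi'I'$ is a splicing on $\HH$, and
\[
\pi E\to P\HH\oplus\HH:\ h\mapsto(I\pi'h,\varrho\pi h)
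\]
is an isomorphism with inverse $(x_0,x)\mapsto I'x_0+\iota x$. Both maps are given by smooth families. By Lemma \ref{sum} we may replace the second summand by $\HH[2^i]_{i\ge1}$. It remains to trivialize the image of $P\oplus1\oplus1\oplus\cdots$ in $\HH[2^i]_{i\geq0}\cong\HH$. On this space define
\begin{align*}
U(x_0,x_1,\dots)&=\big(Px_0+(1-P)x_1,\ Px_1+(1-P)x_2,\ \dots\big),\\
U'(y_0,y_1,\dots)&=\big(Py_0,\ (1-P)y_0+Py_1,\ (1-P)y_1+Py_2,\ \dots\big).
\end{align*}
Then $UU'=1$ and $U'U=P\oplus1\oplus1\oplus\cdots$. We check Lemma \ref{crit}(c) on finite sequences of smooth vectors, where smoothness in $\lambda$ is clear. Each entry of $Ux$ or $U'x$ involves at most two neighboring entries of $x$, and neighboring weights differ by the factor $2$. So for $|\alpha|=k$,
\[
\|\partial^\alpha Ux\|^2_m+\|\partial^\alpha U'x\|_m^2\le C\sum_i4^{im}\|x_i\|^2_{m+k}\le C\|x\|_{m+k}^2 .\qedhere
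\]
\end{proof}

\section{Nodes and Periodic Orbits}\label{S2}

\subsection{The Basic Idea}
A map on a cylinder of length $R$ can be described by a pair of maps on two half-cylinders, cut off a little beyond $R/2$. As $R\to\infty$ these pairs fill out larger and larger subspaces of the space $E$ of all pairs. This is why retracts appear.

All these subspaces contain the maps supported in a fixed annulus near the boundary, and such maps already contain a copy of $\HH$. If $E$ is no larger than $\HH$, Theorem \ref{triv} lets this copy absorb the variation. Whether $E$ is that small depends on the weights on the higher levels, and these can be changed without changing the topological space.

\subsection{The Constructions}
Put $S^1=\R/\Z$ and $Z^\pm=\R^\pm\times S^1$, and fix $\delta>0$.

\begin{definition}
A {\bf weight system} is a sequence of functions $w_m:[0,\infty)\to[1,\infty)$, $m\ge0$, such that
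\begin{itemize}
\item[(1)] $w_0(s)=e^{\delta s}$, and every $\log w_m$ is Lipschitz;
\item[(2)] every $w_{m+1}/w_m$ is at least $1$, nondecreasing and unbounded.
\end{itemize}
We denote by $E$ the sc-Hilbert space of pairs $h=(h^+,h^-)$, $h^\pm:Z^\pm\to\R^n$, with
\[
\|h\|_m^2=\sum_\pm\sum_{|\alpha|\le m+3}\|w_m(|s|)\,\partial^\alpha h^\pm\|^2_{L^2}.
\]
The space $F$ is defined in the same way with $|\alpha|\le m+2$.
\end{definition}

By (2) the inclusions of levels are compact. Smooth maps with compact support are dense in every level.

A {\bf gluing profile} is a diffeomorphism $\varphi:(0,1]\to[0,\infty)$. The exponential profile is $e^{1/r}-e$. A {\bf manifold of loops} is a nonempty finite-dimensional embedded submanifold $M\subset L^2(S^1,\R^n)$ for which $(z,t)\mapsto z(t)$ is smooth. We regard loops as maps on cylinders which do not depend on $s$.

Fix $R_*\geq20$. We treat two cases in parallel. In each there are a parameter manifold $\Lambda$, a degenerate locus $\Lambda_0$, and a length $R$ and twist $\vartheta$ defined on $\dot\Lambda=\Lambda\setminus\Lambda_0$.
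\begin{itemize}
\item[(N)] {\bf Nodal case.} $\Lambda$ consists of $0$ and all $a=|a|e^{2\pi i\vartheta}$ with $0<|a|<1$ and $R:=\varphi(|a|)>R_*$. We put $\Lambda_0=\{0\}$ and $T=1$. The manifold $M$ consists of constant loops.
\item[(P)] {\bf Periodic orbit case.} A period $T>0$ is given. $\Lambda$ consists of all $(r,\kappa,\theta)\in[0,1)\times\R\times S^1$ with $r=0$ or $R:=(\varphi(r)+\kappa)/T>R_*$. We put $\Lambda_0=\{r=0\}$ and $\vartheta=0$. The manifold of loops $M$ is arbitrary.
\end{itemize}

Choose a smooth $\beta:\R\to[0,1]$ with $\beta=1$ on $(-\infty,-1]$ and $\beta(s)+\beta(-s)=1$. For $\lambda\in\dot\Lambda$ and $(s,t)\in Z_\lambda:=[0,R]\times S^1$ put
\[
\oplus_\lambda h(s,t)=\beta(s-\tfrac R2)\,h^+(s,t)+\big(1-\beta(s-\tfrac R2)\big)\,h^-(s-R,t-\vartheta).
\]
Define the set
\[
Y=(\Lambda_0\times M\times E)\ \sqcup\ \dot Y,\qquad \dot Y=\{(\lambda,u)\mid\lambda\in\dot\Lambda,\ u\in H^3(Z_\lambda,\R^n)\},
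\]
and the {\bf gluing map}
\[
\oplus:\mathcal V:=\Lambda\times M\times E\to Y,
\]
which is the identity over $\Lambda_0$ and sends $(\lambda,z,h)$ to $(\lambda,z+\oplus_\lambda h)$ otherwise. We give $Y$ the quotient topology. It depends on the weight system only through $\delta$.

\begin{remark}\label{dict}
Take the exponential profile, $R_*=\varphi(1/4)$ and $w_m=e^{\delta_ms}$ with $\delta_0=\delta$. Case (N) with $M=\R^n$ is the space $X^{3,\delta}_{\mathcal D,\varphi}(\R^n)$ of \cite[\S2.1]{FH2}.

In case (P) take $\R^n=\R\times\R^N$ and $M=\R\times\mathcal P$, where $\mathcal P$ is the circle of loops $t\mapsto\gamma(kt+c)$. This gives the space $Y^{3,\delta}_{\mathcal D,\varphi}$ of \cite[\S3.1]{FH2} for the periodic orbit $([\gamma],T,k)$. Indeed, $(\lambda,u)$ stands for $(r,u+(Ts,0))$, and a point over $\Lambda_0$ stands for the pair
\[
z+h^++(Ts,0),\qquad z+h^-+(Ts+\kappa,0)
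\]
with natural angle $\theta$. We have rotated the coordinate on $Z^-$ by $\theta$. This is an sc-diffeomorphism of $\mathcal V$ by Lemma \ref{crit}.

For a {\bf Morse--Bott family} let $\mathcal P$ consist of the loops $t\mapsto\phi^{Tt}(x)$, where $x$ runs through a compact invariant manifold of $T$-periodic points of a flow $\phi$. The covering numbers of these loops may jump.
\end{remark}

\subsection{The Basic Results}
Following \cite{FH1}, we call $\oplus$ an {\bf imprinting} if it is surjective, $Y$ is metrizable, and every point of $Y$ has an open neighborhood $\mathcal U$ with a {\bf coretraction}. This is a map $H:\mathcal U\to\mathcal V$ such that $\oplus\circ H=\mathrm{Id}$ and $H\circ\oplus$ is sc-smooth. In this situation $Y$ has a unique M-polyfold structure for which $\oplus$ and all coretractions are sc-smooth \cite[\S3]{FH1}. The coretractions, viewed as maps onto their images, serve as charts.

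\begin{theorem}\label{A}
In both cases $\oplus$ is an imprinting if and only if for all $m\ge0$ and $k\geq1$ there is a constant $C$ with
\begin{equation}\tag{G}\label{G}
|\varphi^{(k)}(r)|\le C\,\frac{w_{m+k}}{w_m}\Big(\frac{\varphi(r)}{2T}\Big)\qquad\text{for all }r\in(0,1].
\end{equation}
If \eqref{G} holds, then $Y$ is a tame M-polyfold, with degeneracy index $1$ over $\partial\Lambda$ and $0$ elsewhere. The open subset $\dot Y$ is an sc-manifold whose structure does not depend on the weights.
\end{theorem}

Our main result says when the retracts can be removed.

\begin{theorem}\label{B}
Assume \eqref{G}. The following are equivalent.
\begin{itemize}
\item[(1)] $Y$ is an sc-manifold, with boundary in case {\rm(P)}.
\item[(2)] Some point over $\Lambda_0$ has an open neighborhood which is an sc-manifold.
\item[(3)] For every $m\geq0$,
\begin{equation}\tag{W}\label{W}
w_{m+1}^2\asymp w_m\,w_{m+2}.
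\end{equation}
\end{itemize}
If they hold, the charts can be chosen to have $\lambda$ among their coordinates. In case {\rm(N)} with $M=\R^n$ there is then a global fiberwise linear sc-diffeomorphism $Y\to\Lambda\times\HH$.
\end{theorem}

\begin{corollary}\label{C}
Let $\varphi$ be the exponential profile.
\begin{itemize}
\item[(1)] For $w_m=e^{\delta s}(1+s)^{2m}$ the space $Y$ is an sc-manifold. For any strictly increasing sequence $\delta=\delta_0<\delta_1<\cdots$, the identity map from the M-polyfold with weights $e^{\delta_ms}$ to this sc-manifold is an sc-smooth homeomorphism, and it is an sc-diffeomorphism on $\dot Y$.
\item[(2)] The M-polyfold with weights $e^{\delta_ms}$ is an sc-manifold if and only if $(\delta_m)$ is an arithmetic progression. If $(\delta_m)$ is bounded, no point over $\Lambda_0$ has a manifold chart.
\end{itemize}
\end{corollary}

The proofs are given in Subsection \ref{proofs}.

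\begin{remark}
For weights $e^{\delta_ms}$ with bounded $\delta_m$, condition \eqref{G} says that every derivative of $\varphi$ is $O(e^{\varepsilon\varphi})$ for every $\varepsilon>0$. For example, $\varphi(r)=1/r-1$ is admissible. The logarithmic profile $-\frac1{2\pi}\ln r$ satisfies \eqref{G} for weights $e^{\delta_ms}$ exactly when $\delta_{m+1}-\delta_m\geq4\pi T$ for all $m$.

Since $r$ is a coordinate in our charts, the fibered products over $r$ which \cite{FH2} uses for several periodic orbits are sc-manifolds as soon as the factors are.
\end{remark}

\section{Coretractions and Proofs}\label{S3}

Abbreviate $\omega_{m,k}=w_{m+k}(R/2)/w_m(R/2)$. We shall often use
\begin{equation}\label{tel}
\omega_{m,j}\,\omega_{m+j,k}=\omega_{m,j+k}.
\end{equation}
Since $\log w_m$ is Lipschitz, shifting its argument by a bounded amount changes $w_m$ by a bounded factor. In Subsections \ref{fund} to \ref{coK} we assume \eqref{G}.

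\subsection{The Fundamental Lemma}\label{fund}

\begin{lemma}\label{par}
Near every point of $\Lambda$ we have $|\partial^\alpha R|+|\partial^\alpha\vartheta|\le C\omega_{m,|\alpha|}$ on $\dot\Lambda$, for all $m$ and $|\alpha|\geq1$. Moreover $\int_0^\infty (w_0/w_1)\,ds<\infty$.
\end{lemma}
\begin{proof}
We have $r=\int_{\varphi(r)}^\infty|\varphi'(\varphi^{-1}(x))|^{-1}dx$. Insert \eqref{G} with $k=1$. For $r=1$ this gives the last assertion. In case (P) the estimate is immediate from \eqref{G}. In case (N), integrating only over $[\varphi(r),\varphi(r)+1]$ gives $|a|^{-1}\le C\omega_{m,1}$ for every $m$. A derivative of order $k$ of $\vartheta$ or $\varphi(|a|)$ is bounded by a multiple of $|a|^{-k}+\sum_{j=1}^k|\varphi^{(j)}(|a|)|\,|a|^{j-k}$. Now apply \eqref{tel}.
\end{proof}

For the exponential profile and exponential weights the next lemma is contained in \cite[Propositions 2.8 and 2.17]{HWZ1}.

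\begin{lemma}\label{FL}
Let $\sigma_1,\sigma_2:\R\to\R$ be smooth. Assume that $\sigma_1$ is constant on $(-\infty,-5]$ and zero on $[5,\infty)$, and that $\sigma_2$ is supported in $[-5,5]$. Let $e$ be a smooth loop. The following families, with values in maps on $Z^+$, are smooth on $E$ and on $F$:
\begin{itemize}
\item[(1)] $h\mapsto\sigma_1(s-\frac R2)\,h^+(s,t)$,
\item[(2)] $h\mapsto\sigma_2(s-\frac R2)\,h^-(s-R,t-\vartheta)$,
\item[(3)] $h\mapsto\sigma_1(s-\frac R2)\int_{S^1}\langle h^\pm(\pm\frac R2,t'),e(t')\rangle\,dt'$.
\end{itemize}
Over $\Lambda_0$ they are defined as $\sigma_1(-\infty)h^+$, $0$ and $0$. The same holds with $Z^+$ and $Z^-$ interchanged.
\end{lemma}
\begin{proof}
We verify Lemma \ref{crit}(c) for compactly supported smooth $h$, writing the proof for $E$. For such $h$ each expression $A_\lambda h$ is smooth in $\lambda\in\dot\Lambda$ and constant near $\Lambda_0$. So only the estimate on $\dot\Lambda$ is needed.

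Let $\gamma$ be a multi-index in $(R,\vartheta)$ with $|\gamma|\le k$, nonzero in case (1). Then $\partial^\gamma A_\lambda h$ depends only on the restriction of $h$ to the two annuli $\big||s|-R/2\big|\le5$, and
\begin{equation}\label{est}
\|\partial^\gamma A_\lambda h\|_m\le C\,w_m(R/2)\,\|h\|_{H^{m+3+k}(\text{annuli})}\le C\,\omega_{m,k}^{-1}\|h\|_{m+k}.
\end{equation}
For (3) this uses the trace theorem and $\int_0^{R/2+5}w_m^2\le Cw_m(R/2)^2$, which holds because $e^{-\delta s}w_m$ is nondecreasing. Taking $k=0$ shows that (2) and (3) are uniformly bounded on every level, and for (1) this is obvious.

For $|\alpha|=k\geq1$, the chain rule writes $\partial_\lambda^\alpha A_\lambda h$ as a sum of terms $\partial^\gamma A_\lambda h$, $\gamma\neq0$, each multiplied by a product of derivatives of $R$ and $\vartheta$ of total order $k$. By Lemma \ref{par} and \eqref{tel} such a product is at most $C\omega_{m,k}$. Together with \eqref{est} this is the required estimate.
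\end{proof}

For a map $g$ on $Z_\lambda$ define the pair $f_\lambda g$ by
\begin{align*}
(f_\lambda g)^+(s,t)&=\beta(s-\tfrac R2-2)\,g(s,t),\\
(f_\lambda g)^-(s,t)&=\beta(-s-\tfrac R2-2)\,g(s+R,t+\vartheta).
\end{align*}
Each component agrees with $g$ wherever its cut-off in $\oplus_\lambda$ is nonzero. Hence $\oplus_\lambda f_\lambda=1$, and $\oplus$ is surjective. Put $\wh\pi_\lambda=f_\lambda\oplus_\lambda$ over $\dot\Lambda$ and $\wh\pi_\lambda=1$ over $\Lambda_0$. By Lemma \ref{FL}(1) and (2) this is a splicing on $E$ and on $F$.

\subsection{The Coretraction $H$}\label{coH}
The set $\dot Y$ is open. Fix $z_0\in M$ and define on it
\[
H(\lambda,u)=(\lambda,z_0,f_\lambda(u-z_0)),\qquad
\Xi(\lambda,u)=\big(\lambda,\ (s,t)\mapsto u(Rs,t)\big).
\]
Then $\oplus\circ H=\mathrm{Id}$, and $\Xi$ is a bijection onto $\dot\Lambda\times H^3([0,1]\times S^1,\R^n)$. The maps $\Xi\circ\oplus$ and $H\circ\Xi^{-1}$ are sc-smooth by Lemma \ref{crit}(c). Indeed, locally in $\dot\Lambda$ only compact parts of $Z^\pm$ are involved, and each derivative in $\lambda$ costs at most one derivative of the map. So $H$ is a coretraction, and $\Xi$ is an sc-diffeomorphism for the resulting structure on $\dot Y$.

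\subsection{The Coretraction $K$}\label{coK}
Define the {\bf middle loop} $\Mid:Y\to L^2(S^1,\R^n)$ by $\Mid(\lambda,u)=u(R/2,\cdot)$, and by $\Mid(\lambda,z,h)=z$ over $\Lambda_0$. We have
\[
\Mid\circ\oplus(\lambda,z,h)=z+[h]_\lambda,\qquad [h]_\lambda:=\oplus_\lambda h(R/2,\cdot),
\]
with $[h]_\lambda=0$ over $\Lambda_0$. Since $\|[h]_\lambda\|_{L^2}\le Ce^{-\delta R/2}\|h\|_0$, the map $\Mid$ is continuous.

Fix $z_0\in M$, and let $\ell$ be the $L^2$-orthogonal projection onto the finite-dimensional space of smooth loops $V=T_{z_0}M$. It maps a neighborhood $M_0$ of $z_0$ in $M$ diffeomorphically onto an open ball $V_0\subset V$. Call the inverse $\zeta$. Choose a closed ball $N\subset L^2$ around $z_0$ with $\ell(N)\subset V_0$ and $N\cap M\subset M_0$. On the open set $\mathcal W=\Mid^{-1}(\operatorname{int}N)$ define $K$ to be the identity over $\Lambda_0$, and otherwise
\[
K(\lambda,u)=(\lambda,z',f_\lambda(u-z')),\qquad z'=\zeta(\ell\Mid(\lambda,u)).
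\]
Clearly $\oplus\circ K=\mathrm{Id}$.

By Lemma \ref{FL}(3) the families $h\mapsto \ell[h]_\lambda$ and $h\mapsto f_\lambda\ell[h]_\lambda$, extended by $0$ over $\Lambda_0$, are smooth. The twist does not enter, because either $\vartheta=0$ or $V$ consists of constants. Therefore
\begin{equation}\label{pi}
\pi_\lambda h=\wh\pi_\lambda h-f_\lambda\ell[h]_\lambda
\end{equation}
is a splicing on $E$. Its image $O_\lambda$ is $E$ over $\Lambda_0$, and otherwise consists of all $f_\lambda g$ with $\ell\, g(R/2,\cdot)=0$. Put $\mathcal O=\{(\lambda,z,h)\mid z\in M_0,\ h\in O_\lambda\}$.

\begin{lemma}\label{K}
The map $K\circ\oplus$ is sc-smooth, and $K(\mathcal W)$ is an open subset of $\mathcal O$.
\end{lemma}
\begin{proof}
We have
\[
K\circ\oplus(\lambda,z,h)=\big(\lambda,\ z',\ \wh\pi_\lambda h+f_\lambda(z-z')\big),\qquad z'=\zeta(\ell z+\ell[h]_\lambda),
\]
where the term $f_\lambda(z-z')$ is read as $0$ over $\Lambda_0$. The loop $z'$ depends sc-smoothly on $(\lambda,z,h)$, so only this last term needs attention. It is sc-smooth over $\dot\Lambda$, where $R$ is smooth.

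Near a point over $\Lambda_0$ we have $z\in M_0$, so $z=\zeta(\ell z)$. Write $x=\ell[h]_\lambda$, with coordinates $x_i$ in a basis of $V$. Then
\[
f_\lambda(z-z')=-\sum_i\Big(\int_0^1\partial_i\zeta(\ell z+\tau x)\,d\tau\Big)\cdot f_\lambda(x_i).
\]
The pairs of scalar functions $f_\lambda(x_i)$ depend sc-smoothly on $(\lambda,h)$ by Lemma \ref{FL}(3). They are multiplied by smooth loops depending smoothly on $(z,x)$, and this operation is smooth on every level. The first assertion follows.

By construction $K(\mathcal W)\subset\mathcal O$. If $(\lambda,z,h)\in\mathcal O\cap\oplus^{-1}(\mathcal W)$, then $\ell[h]_\lambda=0$, so $K\circ\oplus$ fixes this point. Thus $K(\mathcal W)=\mathcal O\cap\oplus^{-1}(\mathcal W)$.
\end{proof}

\subsection{Proofs of the Basic Results}\label{proofs}

\subsubsection{Proof of Theorem \ref{A}: Sufficiency}
The space $Y$ is covered by $\dot Y$ and countably many sets $\mathcal W$. The coretractions map these open sets homeomorphically onto subsets of $\mathcal V$. Hence they are metrizable, and $Y$ is second countable.

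Every point has a neighborhood which is closed in $Y$ and lies in one of these open sets. For a point of $\dot Y$ take the preimage of a compact neighborhood in $\dot\Lambda$. For a point $(\lambda,z_0,h)$ over $\Lambda_0$ take the preimage under $\Mid$ of a closed ball around $z_0$ smaller than $N$. It follows that $Y$ is Hausdorff and regular, and so it is metrizable by Urysohn's theorem.

Thus $\oplus$ is an imprinting. Its local models come from splicings, and splicings are tame \cite{HWZ2}. In a tame model the degeneracy index is that of the ambient quadrant \cite[\S2.2]{FH1}. The statement about $\dot Y$ was shown in Subsection \ref{coH}. \qed

\subsubsection{Proof of Theorem \ref{A}: Necessity}
Put $\lambda(r)=r$ in case (N) and $\lambda(r)=(r,0,0)$ in case (P). Along this curve $R=R(r)=\varphi(r)/T$ and $\vartheta=0$, and we write $\oplus_R$ for $\oplus_{\lambda(r)}$. Let $x(r)=(\lambda(r),z_0,0)$ for some $z_0\in M$.

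Take any coretraction near $\oplus(x(0))$, and let $\rho$ be its composition with $\oplus$. Then $\rho$ is sc-smooth near $x([0,r_1])$ for some $r_1>0$. Denote its $E$-component by $\rho_E$. For $h\in E_\infty$ define
\[
g(r)=h-D\rho_E(x(r))(0,0,h),\qquad r\in[0,r_1].
\]
This curve has three properties.
\begin{itemize}
\item[(i)] $\|g^{(i)}(r)\|_m\le C\|h\|_{m+i}$ on $[0,r_1]$. Indeed, $h\mapsto g(r)$ is a smooth family, so Lemma \ref{crit} applies.
\item[(ii)] For $r>0$ the map $\oplus_{R(r)}g(r)$ does not depend on $s$. Indeed, $\oplus\circ\rho=\oplus$ shows that $\oplus_{R(r)}(\rho_E(\lambda(r),z_0,\varepsilon h)-\varepsilon h)$ is a difference of two loops. Differentiate at $\varepsilon=0$.
\item[(iii)] If $\oplus_{R(r_0)}h=0$, then $g(r_0)=h$, because $\rho$ is constant on the fibers of $\oplus$.
\end{itemize}

Fix a unit vector $e$ and $\chi\in C_c^\infty((-1,1))$ with $\chi'(0)\ne0$. The function $\eta=-\frac12\beta'\chi+(1-\beta)(\beta\chi)'$ is supported in $(-1,1)$, and $\eta(0)=\chi'(0)/4\neq0$. So we can fix $\psi\in C_c^\infty((-2,2))$ with $\int\psi=0$ and $\int\psi\eta=1$.

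Given $r_0\in(0,r_1)$, put $R_0=R(r_0)$ and choose
\[
h^+=\big((1-\beta)\chi\big)(s-\tfrac{R_0}2)\,e,\qquad h^-=-(\beta\chi)(s+\tfrac{R_0}2)\,e .
\]
Then $\|h\|_j\le Cw_j(R_0/2)$ and $\oplus_{R_0}h=0$, while $\partial_R(\oplus_Rh)=\eta(s-\frac{R_0}2)e$ at $R=R_0$. Consider the functionals
\[
\Phi(R,g)=\int\psi(s-\tfrac{R_0}2)\,\langle\oplus_Rg(s,t),e\rangle\,ds\,dt .
\]
We have $\partial_R\Phi(R_0,h)=1$. In the term containing $g^-$ we substitute $s+R$ for $s$. Then all derivatives in $R$ fall on $\psi$ and $\beta$, and we obtain
\[
|\partial_R^j\Phi(R_0,g)|\le C\|g\|_m/w_m(R_0/2).
\]
Combined with (i), this gives $|\partial_R^j\Phi(R_0,g^{(i)}(r_0))|\le C\omega_{m,i}$, where $\omega$ is evaluated at $R_0$. All constants are independent of $r_0$.

By (ii) and $\int\psi=0$ we have $\Phi(R(r),g(r))=0$ for $r$ near $r_0$. Differentiate $k$ times at $r_0$ and use (iii). The result expresses $R^{(k)}(r_0)$ as a linear combination, with universal coefficients, of terms
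\[
\partial_R^j\Phi(R_0,g^{(i)}(r_0))\;R^{(k_1)}(r_0)\cdots R^{(k_j)}(r_0),\qquad i+k_1+\dots+k_j=k,\quad 1\le k_l<k .
\]
We prove $|R^{(k)}(r_0)|\le C\omega_{m,k}$ by induction on $k$, for all $m$ at once. By the inductive hypothesis and \eqref{tel}, each term above is at most $C\omega_{m,i}\,\omega_{m+i,k-i}=C\omega_{m,k}$. This is \eqref{G} on $(0,r_1)$, and on $[r_1,1]$ there is nothing to prove. \qed

\subsubsection{Proof of Theorem \ref{B}}
We first express \eqref{W} as a property of the scale $E$. We use an extension operator across the boundary of a cylinder which is bounded on all Sobolev spaces simultaneously \cite[Chapter VI]{St}. It shows in particular that $H^3([0,1]\times S^1,\R^n)$ is a summand of $\HH$. Fix $\chi\in C_c^\infty((-1,1))$ with $\sum_{j\in\Z}\chi(s-j)^2=1$.

\begin{lemma}\label{summ}
Assume \eqref{G}. Then $E$ is a summand of $\HH$ if and only if \eqref{W} holds. The same is true for $F$.
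\end{lemma}
\begin{proof}
Assume \eqref{W} and put $v=w_1/w_0$, so that $w_m\asymp w_0v^m$. Since $v\geq1$ is nondecreasing, Lemma \ref{par} gives $\sum_{j\ge0}v(j)^{-2}<\infty$. As $\HH\oplus\HH\cong\HH$, it suffices to treat the component $h^+$. Extend it to $[-1,\infty)\times S^1$, and regard
\[
x_j=w_0(j)\,\chi(s)\,h^+(s+j,t),\qquad j\geq0,
\]
as maps on the torus $(\R/2\Z)\times S^1$, hence as elements of $\HH$. Then $h^+\mapsto(x_j)$ is an sc-operator into $\HH[v(j)]$, and $\HH[v(j)]\cong\HH$ by Lemma \ref{sum}. The sc-operator $(x_j)\mapsto\sum_jw_0(j)^{-1}\chi(s-j)x_j(s-j,t)$ is a left inverse.

For the converse, note two properties of $\HH$ which pass to summands.
\begin{itemize}
\item[(a)] $\|x\|_{m+1}^2\le C\|x\|_m\|x\|_{m+2}$.
\item[(b)] For $\tau>0$, every $x$ on level $m+1$ is a sum $x'+x''$ with $\|x'\|_m\le C\tau^{-1}\|x\|_{m+1}$ and $\|x''\|_{m+2}\le C\tau\|x\|_{m+1}$.
\end{itemize}
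In $\HH$ the first is the Cauchy--Schwarz inequality, and the second follows by splitting the sequence at $\nu=\tau^2$. Let $x\in E$ be a fixed bump function translated to position $s\geq2$, so that $\|x\|_j\asymp w_j(s)$. Then (a) gives $w_{m+1}^2\le Cw_mw_{m+2}$. Taking $L^2$-norms over the support of $x$ in (b) gives
\[
1\le C\,w_{m+1}(s)\Big(\frac1{\tau\,w_m(s)}+\frac{\tau}{w_{m+2}(s)}\Big).
\]
With $\tau^2=w_{m+2}(s)/w_m(s)$ this is the opposite inequality. The proof for $F$ is the same.
\end{proof}

Assume (3). We apply Theorem \ref{triv} to the splicing \eqref{pi}. Identify $\HH$ with $H^3(S^1\times S^1,\R)$, view its elements as $1$-periodic in $s$, and fix a unit vector $e$. Define
\begin{equation}\label{iota}
\iota x=\big(\chi(s-2)\,x(s,t)\,e,\ 0\big),\qquad
\varrho h=\sum_{j\in\Z}\chi(s+j-2)\,\langle h^+(s+j,t),e\rangle .
\end{equation}
Then $\varrho\iota=1$. Since $\iota x$ is supported in $[1,3]\times S^1$ and $R>20$, we also have $\pi_\lambda\iota=\iota$. Hence $\mathcal O$ is sc-diffeomorphic to $\Lambda\times M_0\times\HH$. By Lemma \ref{K}, each $\mathcal W$ is sc-diffeomorphic to an open subset of this product. Together with $\Xi$ this proves (1), with $\lambda$ as a coordinate.

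In case (N) with $M=\R^n$ we can take $M_0=V_0=\R^n$ and $\mathcal W=Y$. Then $K$ is fiberwise linear, and $Y\cong\Lambda\times(\R^n\oplus\HH)\cong\Lambda\times\HH$.

Clearly (1) implies (2). Assume (2), and take a manifold chart around a point over $\Lambda_0$. The tangent spaces at all smooth points of its domain are sc-isomorphic to the model space. The domain contains smooth points of $\dot Y$. There the tangent space is $\R^d\oplus H^3([0,1]\times S^1,\R^n)$, a summand of $\HH$.

The domain also contains smooth points over $\Lambda_0$. At such a point the derivative of $(\lambda,z,h)\mapsto(\lambda,z,\pi_\lambda h)$ is a projection, and it is triangular with identity operators on the diagonal. So it is the identity, and the tangent space is $\R^{d'}\oplus E$. Hence $E$ is a summand of $\HH$, and Lemma \ref{summ} gives (3). \qed

\subsubsection{Proof of Corollary \ref{C}}
For the exponential profile,
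\[
|\varphi^{(k)}(r)|\le Cr^{-2k}e^{1/r}\le C'(1+\varphi(r))^{2k}\qquad(k\geq1).
\]
So \eqref{G} holds for both weight systems. Condition \eqref{W} holds for the polynomial weights. For the exponential weights it says $2\delta_{m+1}=\delta_m+\delta_{m+2}$, which is impossible for a bounded strictly increasing sequence. Now apply Theorem \ref{B}.

Finally, $e^{\delta s}(1+s)^{2m}\le Ce^{\delta_ms}$, so the identity between the two versions of $\mathcal V$ is sc-smooth in the stated direction. Composing it with a coretraction and with $\oplus$ shows the same for $Y$. The remaining assertions are contained in Theorem \ref{A} and the definition of the topology. \qed

\section{Manifold Targets and the CR-Operator}\label{S4}

We assume \eqref{G} throughout, and put $R=\infty$ on $\Lambda_0$.

\subsection{Extension to Manifolds}
A pair of smooth maps $\Psi^\pm:Z^\pm\times\R^n\to\R^{n'}$ is called {\bf cylindrical} if for $|s|\geq s_0$ both agree with one map $\Psi(t,x)$. In case (N) we require this map to be independent of $t$. The next lemma uses the argument by which \cite{FH2} proves functoriality.

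\begin{lemma}\label{funct}
Let $\Psi^\pm$ be cylindrical, and assume that $\Psi$ carries $M$ into a manifold of loops $M^\flat$ with associated space $Y^\flat$. Over $\{R>2s_0+10\}$, composition with $\Psi^\pm$ defines an sc-smooth map $\Psi_*:Y\to Y^\flat$.
\end{lemma}
\begin{proof}
The map
\[
\Psi_\sharp(\lambda,z,h)=\big(\lambda,\ \Psi(z),\ \Psi^\pm(z+h^\pm)-\Psi(z)\big)
\]
is smooth on every level. This is the classical smoothness of composition operators \cite{El}, applied on unit cylinders. The weights cause no difficulty, since $\Psi(z+h)-\Psi(z)=\big(\int_0^1D\Psi(z+\tau h)\,d\tau\big)h$. If $(\lambda,z,h)$ is $K(\lambda,u)$ or $H(\lambda,u)$, then $z+h^\pm=u$ wherever the corresponding cut-off in $\oplus_\lambda$ is nonzero. So locally $\Psi_*$ equals $\oplus\circ\Psi_\sharp\circ K$ or $\oplus\circ\Psi_\sharp\circ H$.
\end{proof}

Let $Q\subset\R^n$ be a properly embedded submanifold, without boundary and of positive dimension, which contains the loops in $M$. In case (P) assume $Q=\R\times Q_0$. Let $Y(Q)\subset Y$ consist of the elements with values in $Q$. Taking values in a tubular neighborhood of $Q$, asymptotic loop included, is an open condition on $Y$. So Lemma \ref{funct}, applied to a retraction of this neighborhood onto $Q$, shows that $Y(Q)$ is a sub-M-polyfold. A retract of an sc-manifold need not be an sc-manifold, so the next result requires an argument.

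\begin{theorem}\label{Q}
The equivalence of {\rm(1)}, {\rm(2)} and {\rm(3)} in Theorem \ref{B} holds for $Y(Q)$.
\end{theorem}
\begin{proof}
Over $\dot\Lambda$, the map $\Xi$ identifies $Y(Q)$ with $\dot\Lambda\times H^3([0,1]\times S^1,Q)$. This is an sc-manifold by \cite{El}, and its tangent spaces at smooth points are summands of $\HH$.

Let $y_0=(\lambda_0,z_0,h_0)\in Y(Q)$ with $\lambda_0\in\Lambda_0$. Write $\Pi_q$ for the orthogonal projection onto $T_qQ$. For $q$ in a compact neighborhood of the image of $y_0$, the map $x\mapsto\Pi_q(x-q)$ is a chart of $Q$ on a ball around $q$ of uniform radius. Choose smooth maps $b^\pm:Z^\pm\to Q$ which equal $z_0$ for $|s|\geq s_0$ and are so close to $z_0+h_0^\pm$ in $C^0$ that $y_0$ lies well inside these charts.

Put $L_t=T_{z_0(t)}Q$. Parallel transport in the $s$-direction gives isomorphisms $\tau^\pm(s,t):T_{b^\pm(s,t)}Q\to L_t$ which are the identity for $|s|\geq s_0$. The pair
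\begin{equation}\label{chart}
\Psi^\pm(s,t,x)=\tau^\pm(s,t)\,\Pi_{b^\pm(s,t)}\big(x-b^\pm(s,t)\big)
\end{equation}
is cylindrical. So are the inverses of these charts, after extension to $\R^n$ by projecting to $L_t$ and cutting off.

Shrinking $M$ to a neighborhood of $z_0$ replaces $Y$ by an open subset. The derivative of $z\mapsto\Psi(z)$ at $z_0$ is the inclusion of $T_{z_0}M$. So after shrinking, $M^\flat=\Psi(M)$ is a manifold of loops, and it consists of sections of $L$. By Lemma \ref{funct}, $\Psi_*$ is an sc-diffeomorphism from a neighborhood of $y_0$ in $Y(Q)$ onto an open subset of the set of those elements of $Y^\flat$ which are sections of $L$.

Let $E(L)\subset E$ be the complemented subspace of sections of $L$. The splicing \eqref{pi} for $M^\flat$ preserves $E(L)$, because $V$ consists of sections of $L$ and $L$ is constant in case (N). Thus $K\circ\Psi_*$ is a chart whose model is given by $\pi_\lambda|_{E(L)}$.

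The bundle $L$ has a constant unit section $e$. In case (P) take the direction of the factor $\R$. So $E(L)$ contains the scalar-valued version of $E$ as a complemented subspace, and Lemma \ref{summ} holds for $E(L)$. With this $e$ the operator $\iota$ in \eqref{iota} takes values in $E(L)$. The proof of Theorem \ref{B} now applies with $E(L)$ in place of $E$.
\end{proof}

\subsection{Strong Bundles}
From now on $w_m=e^{\delta s}(1+s)^{2m}$, and $\varphi$ is any profile satisfying \eqref{G}, for instance the exponential one.

Let $\Omega\to Y(Q)$ have as fiber over $(\lambda,u)$ the $H^2$-sections of $u^*TQ$. Over $\Lambda_0$ we require the sections to lie in $F$. Evaluation on $\partial_s$ identifies $(0,1)$-forms with such sections, as in \cite{FH2}. For $Q=\R^n$ the strong bundle structure is obtained by identifying the fiber, via $f_\lambda$, with $\wh O_\lambda=\wh\pi_\lambda F$.

A cylindrical matrix-valued pair $G^\pm$ acts on this bundle by $\eta\mapsto\wh\pi_\lambda(G^\pm(z+h^\pm)\eta^\pm)$, where $(\lambda,z,h)$ is the value of a coretraction. This is a strong bundle map, since multiplication by $G^\pm(z+h^\pm)$ is smooth as a map $M\times E_m\times F_j\to F_j$ for $j\le m+1$. Applied to the projections $\Pi$, this defines the structure on $\Omega$ for general $Q$. Applied to the derivative of \eqref{chart}, it identifies $\Omega$ near $y_0$ with the bundle having fibers $\wh\pi_\lambda F(L)$.

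Lemma \ref{summ} and \eqref{iota} apply to $F(L)$, so Theorem \ref{triv} gives trivializations $\wh U_\lambda:\wh\pi_\lambda F(L)\to\HH$. A smooth family stays smooth when the index is raised, so these are strong bundle trivializations. Over $\dot\Lambda$ the rescaling $\Xi$ turns $\Omega$ into the classical bundle. Hence $\Omega$ is a {\bf locally trivial} strong bundle over an sc-manifold.

\subsection{Normal Form of the CR-Operator}
Let $J$ be an almost complex structure on $Q$, which in case (P) is $\R$-invariant. Put
\[
\bar\partial u=\partial_su+J(u)\partial_tu\ \text{ in case (N)},\qquad
\bar\partial u=\partial_su+(T,0)+J(u)\partial_tu\ \text{ in case (P)}.
\]
The term $(T,0)$ accounts for the convention in Remark \ref{dict}. We assume that $\bar\partial z=0$ for all $z\in M$.

\begin{definition}
A loop $z_0\in M$ is {\bf Morse--Bott with gap $\delta$} if, in some complex trivialization of $z_0^*TQ$ (constant in case (N)), the linearization of $\bar\partial$ at $z_0$ is $\partial_s+A$, where
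\begin{itemize}
\item[(1)] $A=i\partial_t+S(t)$ with $S(t)$ symmetric;
\item[(2)] $\ker A=T_{z_0}M$, and $A$ has no nonzero eigenvalue in $[-\delta,\delta]$.
\end{itemize}
\end{definition}

In case (N) with $M=Q$ this means $\delta<2\pi$. For Reeb orbits and $M=\R\times\mathcal P$ it is the usual nondegeneracy or Morse--Bott condition, with $\delta$ small.

Let $\Pi_+,\Pi_-,\Pi_0$ be the spectral projections of $A$ for the positive, negative and zero eigenvalues. Let $\mathcal C$ be the scale with levels $\Pi_+H^{m+5/2}(S^1)\oplus\Pi_-H^{m+5/2}(S^1)$. The boundary operator of Atiyah, Patodi and Singer \cite{APS} is
\[
\mathcal Bh=\big(\Pi_+h^+(0,\cdot),\ \Pi_-h^-(0,\cdot)\big)\in\mathcal C .
\]

\begin{theorem}\label{CR}
The section $\bar\partial$ of $\Omega$ is sc-smooth. Let $y_0$ be a smooth point over $\Lambda_0$ whose asymptotic loop is Morse--Bott with gap $\delta$. There are a chart centered at $y_0$, with coordinates $p$ in a finite-dimensional space or half-space, $x\in\mathcal C$ and $\mathsf k\in\HH$, and a strong bundle trivialization with fiber $\HH$, in which
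\[
\bar\partial(p,x,\mathsf k)=\mathsf k-B(p,x,\mathsf k)+\mathfrak s(p,x,\mathsf k).
\]
Here $\mathfrak s$ is an sc$^+$-section and $B(0)=0$. For all $m\geq0$ and $\varepsilon>0$,
\[
\|B(p,x,\mathsf k)-B(p,x',\mathsf k')\|_m\le\varepsilon\big(\|x-x'\|_m+\|\mathsf k-\mathsf k'\|_m\big)
\]
in a neighborhood of $0$ on level $m$. The coordinate $x$ is $\mathcal B$ applied to the boundary values in a chart \eqref{chart}.
\end{theorem}

So under the boundary condition $x=0$ the section is a basic germ plus an sc$^+$-section. It is therefore an sc-Fredholm germ in the sense of \cite{HWZ2}, and no filling is involved.

\begin{proof}
Over $\dot\Lambda$ the section is smooth on every level in the coordinates $\Xi$. Near a point over $\Lambda_0$ we use \eqref{chart}, with $\tau^\pm$ unitary for a fixed Hermitian metric, followed by a complex trivialization of $L$. Then the target is a complex vector space, the loop $z_0$ becomes $0$, and the operator becomes
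\[
\partial_s\xi+J(s,t,\xi)\partial_t\xi+X(s,t,\xi),\qquad J(s,t,0)=i,
\]
with cylindrical $J$ and $X$. We write $M$ for the new manifold of loops.

Let $\mathcal F(z,h)$ be this expression evaluated on $z+h^\pm$. For $h=0$ it vanishes where $|s|\geq s_0$. Hence $\mathcal F$ is smooth from $M\times E_m$ to $F_m$ for every $m$, wherever it is defined. As in Lemma \ref{funct},
\begin{equation}\label{sec}
\bar\partial(\lambda,z,h)=\wh\pi_\lambda\mathcal F(z,h)\qquad\text{for }h\in O_\lambda .
\end{equation}
This proves sc-smoothness. For the normal form we use the trivialization in which the linearization is $\partial_s+A$, so that $\ell=\Pi_0$.

\smallskip\noindent{\bf Step 1: The model operator.}
Put $\mathcal D_\lambda=\wh\pi_\lambda(\partial_s+A)$. We claim that $(\mathcal D_\lambda,\mathcal B):O_\lambda\to\wh O_\lambda\oplus\mathcal C$ is an sc-isomorphism whose inverse is bounded on each level, uniformly in $\lambda$.

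For $\lambda\in\dot\Lambda$, identify the elements of $O_\lambda$ and $\wh O_\lambda$ with maps on $Z_\lambda$ via $f_\lambda$. The norms on level $m$ are uniformly equivalent to the Sobolev norms with weight $\bar w(s)=w_m(\min(s,R-s))$. The twist only rotates the boundary value at $s=R$, and in case (N) rotations commute with $A$. The problem
\[
(\partial_s+A)g=\eta,\qquad \Pi_+g(0)=x^+,\qquad\Pi_-g(R)=x^-,\qquad\Pi_0g(R/2)=0
\]
has the unique solution
\begin{align*}
g(s)={}&e^{-sA}x^++e^{(R-s)A}x^-+\int_0^se^{(\sigma-s)A}\Pi_+\eta(\sigma)\,d\sigma\\
&-\int_s^Re^{(\sigma-s)A}\Pi_-\eta(\sigma)\,d\sigma+\int_{R/2}^s\Pi_0\eta(\sigma)\,d\sigma .
\end{align*}
Choose $\delta<\delta'<\delta''$ such that $A$ has no nonzero eigenvalue in $[-\delta'',\delta'']$. The exponentials above decay at rate at least $\delta''$. On the other hand $\bar w(s)\le C\bar w(\sigma)e^{\delta'|s-\sigma|}$ on every level, because the weights differ from $e^{\delta s}$ only by a polynomial. In the last integral $\sigma$ lies between $s$ and $R/2$, so $\bar w(s)\le\bar w(\sigma)e^{-\delta|s-\sigma|}$. Young's inequality gives
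\[
\|\bar wg\|_{L^2}\le C\big(\|\bar w\eta\|_{L^2}+\|x\|_{L^2}\big).
\]
The higher derivatives are bounded by summing the weighted elliptic estimates on unit cylinders. At $s=0$, and symmetrically at $s=R$, we use the standard boundary estimate for the spectral condition \cite[\S2]{APS}:
\[
\|g\|_{H^{j+1}([0,1]\times S^1)}\le C\big(\|\eta\|_{H^j([0,2]\times S^1)}+\|x^+\|_{H^{j+1/2}}+\|g\|_{L^2([0,2]\times S^1)}\big).
\]
Over $\Lambda_0$ the same formula with $R=\infty$ gives the unique decaying solution on $Z^+$, with the same estimates, and $Z^-$ is symmetric. This proves the claim. After trivializing $O_\lambda$ and $\wh O_\lambda$, Lemma \ref{inv} shows that the inverses form a smooth family.

\smallskip\noindent{\bf Step 2: A gauge transformation.}
Since $y_0$ is smooth, we can choose $b^\pm$ equal to $y_0$ near $s=0$ and arbitrarily $C^0$-close to it. In the chart $y_0=(\lambda_0,0,\xi_0)$, where $\xi_0\in E_\infty$ is $C^0$-small and vanishes near $s=0$. Put
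\[
\xi_\lambda=\beta(|s|-\tfrac R2+4)\,\xi_0,\qquad J_\lambda=J(s,t,\xi_\lambda),\qquad \Gamma_\lambda=\tfrac12(1-J_\lambda i).
\]
By Lemma \ref{FL}(1), $\lambda\mapsto\xi_\lambda$ is smooth into every $E_m$. Since $\xi_0$ is small and $\tau^\pm$ is unitary, $J_\lambda$ is close to $i$. So $\Gamma_\lambda$ is invertible, and it satisfies $J_\lambda\Gamma_\lambda=\Gamma_\lambda i$.

For $|s|\geq R/2-3$ we have $\xi_\lambda=0$ and $\Gamma_\lambda=1$. Hence $\xi_\lambda\in O_\lambda$, and multiplication by $\Gamma_\lambda^{\pm1}$ commutes with $\wh\pi_\lambda$ and preserves $O_\lambda$. A direct computation gives
\begin{equation}\label{lin}
\Gamma_\lambda^{-1}\,D_h\mathcal F(0,\xi_\lambda)\,\Gamma_\lambda=\partial_s+A+N_\lambda ,
\end{equation}
where $N_\lambda$ is multiplication by a matrix function. For $|s|\geq s_0$ this function vanishes where $\xi_\lambda$ and its first derivatives vanish. So it depends smoothly on $\lambda$ in every weighted norm $\|\cdot\|_m$. In particular $(\lambda,g)\mapsto N_\lambda g$ is smooth from level $m$ of $E$ to level $m+1$ of $F$.

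\smallskip\noindent{\bf Step 3: The coordinates.}
Write $h=\xi_\lambda+\Gamma_\lambda g$ with $g\in O_\lambda$. Let $p$ be coordinates for $(\lambda,z)$ centered at $(\lambda_0,0)$, and put
\[
x=\mathcal B(z+g)=\mathcal B(z+h),\qquad \mathsf k=\wh U_\lambda\mathcal D_\lambda g .
\]
By Step 1 this is a chart centered at $y_0$. Trivialize $\Omega$ by $\wh U_\lambda\Gamma_\lambda^{-1}$. By \eqref{sec} and \eqref{lin} the section becomes $\mathsf k-B+\mathfrak s$, where
\begin{align*}
\mathfrak s&=\wh U_\lambda\wh\pi_\lambda\big(N_\lambda g+\Gamma_\lambda^{-1}\mathcal F(z,\xi_\lambda)\big),\\
B&=-\wh U_\lambda\wh\pi_\lambda\Gamma_\lambda^{-1}\big(\mathcal F(z,\xi_\lambda+\Gamma_\lambda g)-\mathcal F(z,\xi_\lambda)-D_h\mathcal F(0,\xi_\lambda)\Gamma_\lambda g\big).
\end{align*}
Step 2 shows that $\mathfrak s$ is an sc$^+$-section, and clearly $B(0)=0$. The derivative in $g$ of the last bracket is
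\[
\big(D_h\mathcal F(z,\xi_\lambda+\Gamma_\lambda g)-D_h\mathcal F(0,\xi_\lambda)\big)\Gamma_\lambda .
\]
Since $\mathcal F$ is $C^1$ on level $m$, this tends to $0$ in the operator norm of $\mathcal L(E_m,F_m)$ as $(p,g)\to0$ on level $m$. For fixed $p$ the map $(x,\mathsf k)\mapsto g$ is affine. Its linear part and all the other operators occurring in $B$ are locally uniformly bounded on level $m$. The contraction estimate follows.
\end{proof}

\end{document}
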